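\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the local rigidity of transcendental Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two transcendental entire functions with finitely many singular values, non-empty Fatou sets, and no parabolic cycles or Siegel discs. We show that if their Julia sets have conformally isomorphic open pieces, then iterates of the two functions are factors of one transcendental entire function. The same holds when one function is geometrically finite with non-empty Fatou set and the other is arbitrary. We obtain a transcendental counterpart of the Levin--Przytycki theorem on maps with the same Julia set. We also show that a transcendental Julia set other than the plane is shared by at most countably many entire functions.
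\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function or a rational map of degree at least two. Its {\em Fatou set} $F(f)$ is the largest open set on which the iterates $f^n$ are normal, and its {\em Julia set} $J(f)$ is the complement. For entire $f$, the {\em singular set} $S(f)\subset\C$ is the closure of the set of critical and asymptotic values, and the {\em postsingular set} is
$$P(f)=\overline{\textstyle\bigcup_{n\ge0}f^n(S(f))}.$$
One calls $f$ {\em geometrically finite} if $S(f)\cap F(f)$ is compact and $P(f)\cap J(f)$ is finite. This includes all hyperbolic functions. Superattracting cycles count as attracting throughout.

A {\em local symmetry} from $J(f)$ to $J(g)$ is a univalent map $\sigma:U\to\C$, on a domain $U\subset\C$ meeting $J(f)$, such that
$$\sigma^{-1}(J(g))=U\cap J(f).$$
When $f=g$ we speak of a local symmetry of $J(g)$. The local rigidity problem asks whether such a map must come from a global relation between $f$ and $g$. It has been much studied for rational maps, and we take it up for transcendental ones.

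We call $(f,g)$ {\em admissible} if $g$ is transcendental entire, $J(g)\ne\C$, and one of the following holds.
\begin{enumerate}
\item[(A)] $f$ is transcendental entire, $S(f)$ and $S(g)$ are finite, $f$ has an attracting cycle, and $g$ has no parabolic cycle and no Siegel disc.
\item[(B)] $g$ is geometrically finite, and $f$ is any transcendental entire function or rational map of degree at least two.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{main}
Let $(f,g)$ be admissible, and let $\sigma$ be a local symmetry from $J(f)$ to $J(g)$. Then $f$ is transcendental, and there are a transcendental entire function $h$, non-constant entire functions $A,B$, and integers $n,m\ge1$ such that
\begin{equation}\label{semi}
A\circ h=f^n\circ A,\qquad B\circ h=g^m\circ B,\qquad A^{-1}(J(f))=B^{-1}(J(g)).
\end{equation}
Moreover, $g^a\circ\sigma=B\circ A^{-1}\circ f^b$ on an open set meeting $J(f)$, for some $a,b\ge0$ and some branch of $A^{-1}$.
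\end{theorem}

\begin{rmk}
Conversely, \eqref{semi} gives local symmetries $B\circ A^{-1}$. Neither (A) nor (B) restricts the order of growth. In (A), singular values in the Julia sets may escape, recur or have dense orbits.
\end{rmk}

If the Julia sets coincide, the relation becomes a single equation.

\begin{theorem}\label{same}
If $(f,g)$ is admissible, $f$ is entire and $J(f)=J(g)$, then
\begin{equation}\label{levin}
g^a\circ f^b=g^{a+c}\quad\text{for some }a,b,c\ge1.
\end{equation}
Conversely, transcendental entire functions with bounded singular sets that satisfy \eqref{levin} have the same Julia set.
\end{theorem}

Some hypothesis on the singular set is needed. Take $g(z)=z+\sin z$, whose critical points are all fixed, and $f=g+2\pi$. Both commute with $z\mapsto z+2\pi$, so the Julia set of each is completely invariant under the other, and $J(f)=J(g)$. But $g^a(f^b(0))=2\pi b$, while $g^{a+c}(0)=0$.

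For the exponential family $f_c(z)=e^z+c$, a piece of the Julia set recovers the parameter.

\begin{theorem}\label{exp}
Suppose $f_{c_2}$ has an attracting or parabolic cycle, and let $c_1\in\C$. There is a local symmetry from $J(f_{c_1})$ to $J(f_{c_2})$ if and only if $c_1-c_2\in2\pi i\Z$.
\end{theorem}

The proofs rest on a discreteness theorem, which needs no assumption on singular values.

\begin{theorem}\label{disc}
Let $g$ be transcendental entire with $J(g)\neq\C$. If local symmetries $\sigma_k:U\to\C$ of $J(g)$ converge locally uniformly to the identity, then $\sigma_k=\id$ for all large $k$.
\end{theorem}

\begin{cor}\label{count}
For such $g$, at most countably many entire functions have Julia set $J(g)$.
\end{cor}
\begin{proof}
An uncountable set of entire functions contains distinct $f_k$ converging to one of its members $f$. Near a point of $J(g)$ where $f'\ne0$, the maps $f^{-1}\circ f_k$ would contradict Theorem \ref{disc}.
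\end{proof}

\subsection{Notes and References}
Rational maps sharing a Julia set were studied by Baker and Eremenko \cite{BE}. Levin \cite{L} proved the rational version of Theorem \ref{disc}. Levin and Przytycki \cite{LP} obtained a functional equation for non-exceptional rational maps with the same Julia set and no parabolic or rotation domains. Case (A) of Theorem \ref{same} is the transcendental counterpart of their theorem.

Luo \cite{Luo} treated the local problem for polynomials of equal degree with connected, locally connected Julia sets and trivial linear symmetry groups. Dujardin, Favre and Gauthier \cite{DFG} posed it for rational maps. They, and then Ji and Xie \cite{JX}, showed that $\sigma$ is algebraic under expansion hypotheses or when it respects suitable measures; see also \cite{BH26}.

For transcendental functions, the closest results we know of concern global symmetries. Kisaka \cite{K} studied Euclidean isometries of Julia sets. Baker \cite{Ba} showed that only countably many entire functions commute with a given transcendental one, and Bergweiler and Hinkkanen \cite{BH} extended this to semiconjugacies. We know of no earlier local rigidity theorem in this setting. We do not treat functions $g$ with Siegel discs, or those with parabolic cycles that are not geometrically finite.

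Several techniques are borrowed. Rescaling a symmetry by both dynamics and then invoking discreteness is the method of \cite{L,LP,Luo}, and its use on horseshoes follows \cite{JX}. The construction of a flow in Section \ref{sec:disc} follows Levin's strategy. Proposition \ref{access} adapts the coding trees of Przytycki and Zdunik \cite{PZ} and Lyubich's count of inverse branches \cite{Ly}; related transcendental results are in \cite{Jo,BKMPZ}. The Riemann surface of Section \ref{sec:main} is a version of Inou's construction \cite{I}.

The main new step is Proposition \ref{finite}. It deduces expansion along a given orbit from the absence of symmetries close to the identity, without using an invariant measure.

\subsection{An Outline of the Techniques}
We use Koebe's theorems and the basic properties of Julia sets \cite{Be93} freely, together with the following results.
\begin{enumerate}
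\item[(F1)] (Ahlfors; see \cite{Be00}.) Given five discs with disjoint closures and an open set $O$ meeting $J(f)$, some iterate of $f$ maps a subdomain of $O$ conformally onto one of the discs.
\item[(F2)] (T\"opfer; see \cite{Be93}.) The Julia set of a transcendental entire function contains no isolated Jordan arc.
\item[(F3)] (Eremenko and Lyubich \cite{EL}.) Let $f$ be transcendental entire with $S(f)$ bounded. Then $|zf'(z)/f(z)|\to\infty$ as $f(z)\to\infty$, Fatou components are simply connected, and no orbit in $F(f)$ tends to $\infty$. If $S(f)$ is finite, $F(f)$ consists of attracting basins, parabolic basins and iterated preimages of Siegel discs.
\item[(F4)] (Mihaljevi\'c-Brandt \cite{MB}.) If $g$ is geometrically finite, then $P(g)$ is bounded and every cycle in $J(g)$ is repelling or parabolic.
\item[(F5)] (Clunie \cite{C}.) If $A$ is transcendental meromorphic and $h$ is transcendental entire, then the Nevanlinna characteristic satisfies $\limsup_{r\to\infty}T(r,A\circ h)/T(r,A)=\infty$.
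\end{enumerate}

Section \ref{sec:horse} constructs Cantor sets on which $f$ expands, and Section \ref{sec:disc} proves Theorem \ref{disc}. Section \ref{sec:rigid} finds points of these Cantor sets at whose images $g$ also expands. The last two sections turn this simultaneous expansion into functional equations.

\section{Horseshoes and Attracting Basins}\label{sec:horse}

We write $\D(z,r)$ for a Euclidean disc, and $tD$ for the disc concentric with $D$ with $t$ times its radius. Words are in the letters $1,2$. For an infinite word $\omega$, we write $\omega|n$ for its first $n$ letters and $\omega^{(n)}$ for the rest.

\begin{defn}
A {\em horseshoe} of $f$ is a disc $D\subset\C$ with two distinct holomorphic branches $\psi_1,\psi_2$ of some $f^{-N}$ on $D$ such that $\psi_i(D)\Subset D$. It is {\em accessible} if some component $W$ of $D\setminus J(f)$ satisfies $\psi_1(W)\cup\psi_2(W)\subset W$.
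\end{defn}

Distinct branches of $f^{-N}$ on a disc have disjoint images. For a word $u=u_1\cdots u_n$ put $\psi_u=\psi_{u_1}\circ\dots\circ\psi_{u_n}$. The sets $\psi_{\omega|n}(D)$ shrink to a point $x_\omega$, and these points form a Cantor set $X\subset J(f)$. If $\sigma$ is univalent on $D$ and $\phi_n=\sigma\circ\psi_{\omega|n}$, the Schwarz lemma and Koebe's theorem give $\theta<1$ with
\begin{equation}\label{dist}
\diam\phi_n(D)\asymp|\phi_n'(x)|\asymp|\phi_{n+1}'(x)|=O(\theta^n),
\end{equation}
uniformly in $\omega$, $n\ge1$ and $x\in X$.

\begin{lem}\label{horse}
Every open subset of $\C$ meeting $J(f)$ contains $\overline D$ for some horseshoe.
\end{lem}
\begin{proof}
Take five discs $D_i$ meeting $J(f)$, with disjoint closures in the open set. Apply (F1) to six disjoint, relatively compact open subsets of $D_i$ meeting $J(f)$. Two of them contain conformal preimages of the same disc $D_{j(i)}$. Following a cycle of $i\mapsto j(i)$, we get a disc $D$ and inverse branches $\chi_1,\chi_2:D\to D$ of iterates of $f$ with disjoint, relatively compact images. Take $\psi_1=\chi_1\circ\chi_2$ and $\psi_2=\chi_2\circ\chi_1$.
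\end{proof}

\begin{prop}\label{access}
A transcendental entire function with finitely many singular values and an attracting cycle has an accessible horseshoe.
\end{prop}
\begin{proof}
We may assume that $0$ is an attracting fixed point of $f$, with immediate basin $U$. The set $P=P(f)\cup\{0\}$ can accumulate in $U$ only at $0$. As $U$ is simply connected and $f(U)\supset U\setminus S(f)$, an injective $f|_U$ would be an automorphism, which is impossible. So some $z_\emptyset\in U\setminus P$ has distinct preimages $z_1,z_2\in U\setminus P$. Join $z_\emptyset$ to $z_i$ by a smooth path $\alpha_i\subset U\setminus P$.

{\em The tree.} For a word $u$ of length $n$, let $\alpha_{ui}$ be the lift of $\alpha_i$ by $f^n$ starting at $z_u$, and let $z_{ui}$ be its endpoint. These paths lie in $U$. We have $f(z_{iu})=z_u$, and $f(\alpha_{iu})=\alpha_u$ for non-empty $u$. By induction and uniqueness of lifts, the points $z_u$ with $|u|=n$ are distinct.

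Let $\Omega$ be a forward invariant disc about $0$ disjoint from a neighbourhood of $\alpha_1\cup\alpha_2$. Inverse branches near these paths omit $\Omega$. Write $|\alpha|$ for length in the coordinate $1/z$, and $\|\alpha\|$ for length in the metric $|dz|/|z|$. Then
\begin{equation}\label{area}
\|\alpha_u\|\le C,\qquad \sum_{|u|=n}|\alpha_u|^2\le C.
\end{equation}
The first bound is Koebe's one-quarter theorem. For the second, $|\alpha_{ui}|^2$ is comparable to the area, in the coordinate $1/z$, of the pullback to $z_u$ of a fixed small disc about $z_\emptyset$. Pullbacks of the same level are disjoint and lie outside $\Omega$.

{\em The limit points.} Choose the letters of $\omega$ independently and uniformly. By \eqref{area}, the expectation of $|\alpha_{\omega|n}|$ is $O(2^{-n/2})$. Hence, almost surely, $\sum2^{n/4}|\alpha_{\omega|n}|<\infty$, and the paths $\alpha_{\omega|n}$ converge to a point $\xi(\omega)$. Since $f^n(z_{\omega|n})=z_\emptyset$, this point lies in $\partial U\cup\{\infty\}$. If it is finite, then $\xi(\omega^{(1)})=f(\xi(\omega))$. By ergodicity, the event $\xi=\infty$ has probability $0$ or $1$.

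Suppose it has probability $1$. Then $f(\alpha_{\omega|n})\to\infty$ almost surely, so (F3) and \eqref{area} give $\|\alpha_{\omega|n}\|\to0$. Thus $\log|z_{\omega|n}|=o(n)$, contradicting $1/z_{\omega|n}=O(2^{-n/4})$.

So the law of $\xi$ is an $f$-invariant probability measure on $J(f)$. Its support $Z$ is infinite. Otherwise $Z$ is a finite union of cycles in $J(f)$, and $f$ is injective near $Z$. But for almost every $\omega$, the distinct points $z_{1(\omega|n)}$ and $z_{2(\omega|n)}$ approach $Z$ and have the same image.

{\em The branches.} Let $s=\#S(f)$ and fix $k$ with $s2^{1-k}\le1/4$. Choose a disc $D$ centred on $Z$ such that $2D$ misses $\Omega$ and $\bigcup_{j<k}f^j(S(f))$. With positive probability, $\alpha_{\omega|n}\subset\frac12D$ for all large $n$. By martingale convergence there is a word $\eta$ such that, given that $\omega$ begins with $\eta$, this inclusion holds for all $n\ge|\eta|$ with probability at least $3/4$. In particular $z_\eta\in\frac12D$.

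For $|u|=n$, let $\chi_u$ be the germ of $f^{-n}$ sending $z_\eta$ to $z_{u\eta}$. Call $u$ {\em good} if $\chi_u$ extends to $2D$. If $u$ is good and $\chi_u(2D)$ misses $S(f)$, then $1u$ and $2u$ are good. The sets $\chi_u(2D)$ for good words of length $j$ are disjoint. So at most $s$ of them meet $S(f)$, and none does if $j<k$. Hence every bad word of length $n$ has, for some $k\le j<n$, one of at most $s$ specified suffixes of length $j$. Among the $2^{n-|\eta|}$ words of length $n$ beginning with $\eta$, at most $\frac142^{n-|\eta|}+s|\eta|$ are therefore bad.

Fix $\epsilon>0$ and measure in the coordinate $1/z$. By disjointness and Koebe's theorem, the number of good words of length $n$ with $\diam\chi_u(D)>\epsilon$ is bounded independently of $n$. By \eqref{area}, so is the number of words for which the tree path from $z_u$ to $z_{u\eta}$ is longer than $\epsilon$. For large $n$ we can thus find two good words of length $n$, beginning with $\eta$, that avoid these exceptions and whose tree paths from $z_\eta$ to $z_u$ lie in $\frac12D$.

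If $\epsilon$ is small, then for both words $\chi_u(D)\Subset D$, and $z_\eta$ is joined to $\chi_u(z_\eta)$ in $D\cap U$. Take $W$ to be the component of $D\setminus J(f)$ containing $z_\eta$.
\end{proof}

\section{Discreteness of Local Symmetries}\label{sec:disc}

\begin{proof}[Proof of Theorem \ref{disc}]
Write $J=J(g)$ and suppose, after passing to a subsequence, that no $\sigma_k$ is the identity. We show that $J$ is locally a union of parallel arcs, and then exclude this.

Take a horseshoe of $g$ with $\overline D\subset U$. As $X$ is uncountable, some $x=x_\omega$ is fixed by no $\sigma_k$. Define $\epsilon_k>0$ and $c_k\neq0$ by
$$\epsilon_k^2=\sup_D\big(|\sigma_k-\id|+|\sigma_k'-1|\big),\qquad c_k=\frac{\sigma_k(x)-x}{\epsilon_k}.$$
Both tend to $0$. The maps
$$\tilde\sigma_k(z)=\frac{\sigma_k(x+c_kz)-x}{c_k}=z+\epsilon_k+O(\epsilon_k^2|z|)$$
and their inverses preserve $(J-x)/c_k$. For real $t$, the iterates $\tilde\sigma_k^{\lfloor t/\epsilon_k\rfloor}$ converge locally uniformly to $z+t$.

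By \eqref{dist}, choose $n_k$ with $\diam\psi_{\omega|n_k}(D)\asymp|c_k|$. A subsequence of $(\psi_{\omega|n_k}-x)/c_k$ converges to a univalent $\phi:D\to\C$ with $0\in\phi(X)$. The $k$-th of these maps pulls $(J-x)/c_k$ back to $J\cap D$. In the limit, $\phi(J\cap D)$ is invariant near $0$ under all small real translations.

Choose a repelling periodic point $p$ with $\phi(p)$ near $0$, of period $q$ and multiplier $\lambda$. Let $L$ be its entire Poincar\'e function:
$$L(\lambda z)=g^q(L(z)),\qquad L(0)=p,\qquad(\phi\circ L)'(0)=1.$$
Put $\Lambda=L^{-1}(J)$ and $\chi=\phi\circ L-\phi(p)$. Then $\lambda\Lambda=\Lambda$. For $z\in\Lambda$, $t\in\R$ and large $j$,
$$\lambda^j\chi^{-1}\big(\chi(\lambda^{-j}z)+t|\lambda|^{-j}\big)\in\Lambda.$$
Letting $j\to\infty$ with $(\lambda/|\lambda|)^j\to1$ gives $z+t\in\Lambda$. Hence $\Lambda=\R+iI$ for a closed set $I\subset\R$. This set is nowhere dense because $J\ne\C$, and it has no isolated points by (F2).

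Choose $w\in J$ which is not a critical value of $L$ and for which $g^{-q}(w)$ is infinite. Any two points of $L^{-1}(w)$ are related by a conformal germ $\tau$ with $L\circ\tau=L$. It preserves $\Lambda$, so it sends horizontal segments of $\Lambda$ to horizontal segments, and $\operatorname{Im}\tau'=0$ on $\Lambda$. Thus $\operatorname{Im}\tau'$ has non-isolated zeros on every nearby vertical line. It vanishes identically, and $\tau$ is affine.

The group $\Gamma$ of affine maps $\tau$ with $L\circ\tau=L$ therefore acts freely and transitively on the closed discrete set $L^{-1}(w)$. So it is a discrete group of Euclidean motions. The functional equation gives $\Gamma\subset\Gamma':=\lambda^{-1}\Gamma\lambda$. In both groups the translations have finite index, and they form lattices of equal rank. Hence $[\Gamma':\Gamma]<\infty$. But the single $\Gamma'$-orbit
$$\lambda^{-1}L^{-1}(w)=L^{-1}(g^{-q}(w))$$
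contains infinitely many $\Gamma$-orbits, since $L$ omits at most one value. This is a contradiction.
\end{proof}

From now on, $g$ is transcendental entire and $J(g)\ne\C$.

\begin{cor}\label{fin}
Let $\gamma_k:U\to\C$ be local symmetries from $J(f)$ to $J(g)$, and let $z_k$ lie in a compact subset of $U$. If $\gamma_k(z_k)$ is bounded and $|\gamma_k'(z_k)|\asymp1$, then only finitely many of the $\gamma_k$ are distinct.
\end{cor}
\begin{proof}
Otherwise a subsequence of distinct maps converges to a univalent $\gamma$. For $x\in U\cap J(f)$, the maps $\gamma_{k+1}\circ\gamma_k^{-1}$ contradict Theorem \ref{disc} near $\gamma(x)\in J(g)$.
\end{proof}

\section{Rigid Points and Radial Points}\label{sec:rigid}

\begin{defn}
A point $y\in J(g)$ is {\em rigid} if there is no sequence of local symmetries $\tau_k\ne\id$ of $J(g)$, defined on discs $\D(y,t_k)$ with $t_k$ bounded, such that
$$|\tau_k(y)-y|=o(t_k),\qquad|\tau_k'(y)|\to1.$$
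It is {\em radial} if there is $s>0$ such that, for infinitely many $m$, we have $|g^m(y)|\le1/s$ and a branch of $g^{-m}$ on $\D(g^m(y),s)$ sends $g^m(y)$ to $y$.
\end{defn}

A rigid point is not a critical point of any $g^m$, since the local deck transformations at such a point are symmetries of finite order.

\begin{lem}\label{rigid}
Let $\sigma$ be a local symmetry from $J(f)$ to $J(g)$, defined on the disc $D$ of a horseshoe. Then $\sigma(x_\omega)$ is rigid for some periodic $\omega$, and for some $\omega$ that is not eventually periodic.
\end{lem}
\begin{proof}
Put $d=\dist(X,\partial D)$ and $\delta=d/200$. Let $E$ be the set of $x\in X$ fixed by a non-identity local symmetry $\tau:\D(x,\delta)\to D$ of $J(f)$ with $|\tau'(x)|=1$. This set is finite. Indeed, suppose distinct $x_k\in E$ converge to $x$, with symmetries $\tau_k$. By Corollary \ref{fin} applied to $\sigma\circ\tau_k$, infinitely many $\tau_k$ agree on $\D(x,\delta/2)$. Their common restriction has fixed points accumulating at $x$, so it is the identity, a contradiction.

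Suppose $y=\sigma(x_\omega)$ is not rigid, with $\tau_k,t_k$ as in the definition. By \eqref{dist}, choose $n_k$ such that $\phi_k=\sigma\circ\psi_{\omega|n_k}$ and $x_k=x_{\omega^{(n_k)}}$ satisfy
$$ct_k\le s_k:=d|\phi_k'(x_k)|\le t_k$$
for a fixed $c>0$. By Koebe's theorems, $\phi_k(D)\supset\D(y,s_k/4)$ and $\phi_k(\D(x_k,2\delta))\subset\D(y,s_k/98)$. So for large $k$ the map
$$\tilde\tau_k=\phi_k^{-1}\circ\tau_k\circ\phi_k:\D(x_k,2\delta)\to D$$
is a non-identity local symmetry, with $\tilde\tau_k(x_k)-x_k\to0$ and $|\tilde\tau_k'(x_k)|\to1$. Along a subsequence $x_k\to x$, and the $\tilde\tau_k$ agree on $\D(x,\delta)$ by Corollary \ref{fin}. Hence $x\in E$.

For $j\ge1$, consider all shifts of infinite concatenations of the two blocks consisting of a $1$ followed by $2j$ or by $2j+1$ letters $2$. These sets are closed, shift invariant and pairwise disjoint, so one of them codes no point of $E$. All its words give rigid points, and it contains words of both required kinds.
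\end{proof}

Symmetries close to the identity come from covering spaces. Let $G$ be transcendental entire, and let $V$ be a round disc centred at $v\in\widehat\C$ such that $V\setminus\{v\}$ misses $S(G)$. Each component $T$ of $G^{-1}(V)$ is simply connected. The map $G|_T$ is univalent, or a finite covering branched at one point over $v$, or a universal covering of $V\setminus\{v\}$. For $v=\infty$ only the last case occurs.

In the non-univalent cases the deck group is cyclic, acts transitively on fibres, and has the following properties.
\begin{enumerate}
\item[(D1)] A generator moves $z\in T$ by a hyperbolic distance that tends to $0$ as $G(z)\to v$, uniformly in $G$ and $T$ for fixed $V$.
\item[(D2)] If a deck transformation $\tau$ moves $z$ by hyperbolic distance $\epsilon\le1$, then $|\tau(z)-z|=O(\epsilon\dist(z,\partial T))$ and $|\tau'(z)|=1+O(\epsilon)$, with absolute constants.
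\end{enumerate}
For (D1), lift the circle about $v$ through $G(z)$. By the Schwarz lemma, the lift is no longer in $T$ than the circle is in $V\setminus\{v\}$. Property (D2) is Koebe's theorem for a Riemann map of $T$ centred at $z$.

\begin{prop}\label{geom}
If $g$ is geometrically finite, every rigid point is radial.
\end{prop}
\begin{proof}
Let $y$ be rigid. By (F4), choose a disc $V$ about $\infty$ missing $P(g)$. Suppose $g^m(y)\to\infty$ along a subsequence, and let $T_m$ be the component of $g^{-m}(V)$ containing $y$. It misses $P(g)$, so $\dist(y,\partial T_m)$ is bounded. By (D1) and (D2) for $G=g^m$, the deck transformations of $T_m$ contradict rigidity. Thus the orbit of $y$ is bounded.

If it has a limit point outside $P(g)$, then $y$ is radial. Otherwise it converges to a cycle in the finite set $P(g)\cap J(g)$. This cycle is repelling or parabolic, and the orbit lies in $J(g)$, so it lands on the cycle. Recall that the orbit contains no critical point. In the parabolic case, an iterate tangent to the identity pulls back to a symmetry at $y$ that contradicts rigidity. So the cycle is repelling, and $y$ is radial.
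\end{proof}

In case (A) the postsingular set may contain the whole Julia set, so we will push discs forward instead. Let $\iota(z)$ be the radius of the largest disc centred at $z$ on which $g$ is injective.

\begin{lem}\label{tract}
Let $S(g)$ be finite, and let $z_k$ be non-critical points with $g(z_k)\to v\in\widehat\C$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item $v\ne\infty$, and $\iota(z_k)|g'(z_k)|$ is bounded away from $0$.
\item There are local symmetries $\tau_k\ne\id$ with $g\circ\tau_k=g$, defined on discs $\D(z_k,t_k)$ with $t_k=O(1+|z_k|)$, such that
$$\iota(z_k)=o(t_k),\qquad|\tau_k(z_k)-z_k|=O(\iota(z_k)),\qquad|\tau_k'(z_k)|\to1.$$
\end{enumerate}
Here the points $z_k$ are assumed to lie in $J(g)$.
\end{lem}
\begin{proof}
Take a small disc $V$ about $v$, and let $T_k$ be the component of $g^{-1}(V)$ containing $z_k$. If $g|_{T_k}$ is univalent infinitely often, Koebe's theorem gives (1).

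Otherwise put $t_k=\dist(z_k,\partial T_k)$. All $T_k$ omit a common point, so $t_k=O(1+|z_k|)$. By (D1) and (D2), $\iota(z_k)=o(t_k)$. Choose two distinct points of $\D(z_k,2\iota(z_k))$ with the same image, and let $\tau_k$ be the deck transformation taking one to the other. As a hyperbolic isometry, it moves $z_k$ by $O(\iota(z_k)/t_k)$. Now apply (D2).
\end{proof}

\begin{prop}\label{finite}
Let $S(g)$ be finite and let $y$ be rigid. Suppose there are a compact set $K\subset F(g)$, a number $\theta<1$, points $w_n$ and positive integers $m_n$ with
$$|w_n-y|=O(\theta^n),\qquad m_n=O(n),\qquad g^{m_n}(w_n)\in K.$$
Then $y$ is radial.
\end{prop}

The hypothesis forces the injectivity radius of $g^m$ at $y$ to decay exponentially. If $y$ is not radial, rigidity prevents large drops of this radius in a single step. Moderate drops must then be frequent, and we show that this is impossible.

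\begin{proof}
For $m\ge1$, let $r_m>0$ be the radius of the largest disc centred at $y$ on which $g^m$ is injective. This sequence is non-increasing. Put
$$y_m=g^m(y),\qquad\delta_m=|(g^m)'(y)|,\qquad\rho_m=r_m\delta_m,\qquad\iota_m=\iota(y_m).$$
The branch $\chi_m$ of $g^{-m}$ sending $y_m$ to $y$ is defined on $\D(y_m,\rho_m/4)$. We have
\begin{align}
r_{m+1}\delta_m&\le8\iota_m,\label{K1}\\
\iota_m&\le(1-q)^{-2}r_{m+1}\delta_m\quad\text{if }r_{m+1}\le qr_m,\ q<1.\label{K2}
\end{align}
Inequality \eqref{K1} is trivial if $\iota_m\ge\rho_m/8$. Otherwise take $t$ slightly larger than $\iota_m$. Then $\chi_m(\D(y_m,t))\subset\D(y,4t/\delta_m)$, and $g^{m+1}$ is not injective on this set. For \eqref{K2}, take $r$ slightly larger than $r_{m+1}$. Then $g$ is not injective on $g^m(\D(y,r))$, which lies in $\D(y_m,r\delta_m(1-r/r_m)^{-2})$.

Assume $y$ is not radial. Then
\begin{equation}\label{small}
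\rho_m\to0\quad\text{along every subsequence on which $y_m$ is bounded.}
\end{equation}

{\em Step 1: $r_m$ decays exponentially.} For $z\in J(g)$ we have $\iota(z)=O(1+|z|)=O(\dist(z,K))$. Let $m=m_n$. If $r_m>2|w_n-y|$, Koebe's theorem gives
$$\iota_m=O(|g^m(w_n)-y_m|)=O(\delta_m|w_n-y|).$$
By \eqref{K1}, $r_{m+1}=O(\theta^n)$. This also holds if $r_m\le2|w_n-y|$. The claim follows from monotonicity and $m_n=O(n)$.

{\em Step 2: $\inf r_{m+1}/r_m>0$.} Otherwise \eqref{K2} gives a subsequence with $r_{m+1}\le r_m/2$ and $\iota_m=o(\rho_m)$. We may assume that $y_{m+1}$ converges in $\widehat\C$, and apply Lemma \ref{tract} to the points $y_m$. In case (1), $y_{m+1}$ is bounded and
$$\rho_{m+1}=r_{m+1}\delta_m|g'(y_m)|\ge\tfrac14\iota_m|g'(y_m)|$$
is bounded away from $0$, contrary to \eqref{small}.

In case (2), put $s_m=\min(t_m,\rho_m)$, so that $\iota_m=o(s_m)$. For large $m$, the map $\chi_m\circ\tau_m\circ g^m$ is a non-identity local symmetry on $\D(y,s_m/(100\delta_m))$, a disc of radius at most $r_1$. It moves $y$ by $O(\iota_m/\delta_m)$, and the modulus of its derivative at $y$ tends to $1$. This contradicts rigidity.

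{\em Step 3.} By Steps 1 and 2, there is $q<1$ such that
$$\mathcal M=\{m:r_{m+1}\le qr_m\}$$
has positive lower density. Let $N=\#S(g)+3$. There are integers $0\le j_1<\dots<j_N$ such that $m+j_1,\dots,m+j_N\in\mathcal M$ for infinitely many $m$. Along a subsequence of these $m$, we have $y_{m+j}\to z_j\in J(g)\cup\{\infty\}$ for every $j\ge0$. If $z_j$ is finite, then $z_{j+1}=g(z_j)$.

If $z_{j_l}$ is finite, then \eqref{small} and \eqref{K2} give $\iota_{m+j_l}\to0$, so $z_{j_l}$ is a critical point. The critical values arising from different $l$ are distinct, since otherwise $J(g)$ would contain a periodic critical point. So at most $\#S(g)$ of the $z_{j_l}$ are finite. A finite term is followed only by finite terms, so $z_j=\infty$ for all $j\le j_3$. Shifting the index by $j_1$, we obtain a sequence of $m\in\mathcal M$ with $y_{m+1}\to\infty$ and $y_{m+2}\to\infty$.

For large such $m$, the branch of $g^{-1}$ sending $y_{m+1}$ to $y_m$ is defined on $\D(y_{m+1},|y_{m+1}|/2)$. Hence $\iota_m|g'(y_m)|\ge|y_{m+1}|/8$, and \eqref{K2} gives
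$$\rho_{m+1}\ge\tfrac18(1-q)^2|y_{m+1}|.$$
On the other hand, Lemma \ref{tract} with $v=\infty$ gives $\iota_{m+1}=o(|y_{m+1}|)$ along a subsequence. By \eqref{K1},
$$r_{m+2}/r_{m+1}\le8\iota_{m+1}/\rho_{m+1}\to0,$$
contradicting Step 2.
\end{proof}

\begin{cor}\label{both}
Let $(f,g)$ be admissible and let $\sigma:U\to\C$ be a local symmetry from $J(f)$ to $J(g)$. There are a horseshoe of $f$ and an inverse branch $\psi_0:D\to U$ of an iterate of $f$ such that $\sigma(\psi_0(x_\omega))$ is radial for some periodic $\omega$, and for some $\omega$ that is not eventually periodic. If $U=\C$, one can take $\psi_0=\id$.
\end{cor}
\begin{proof}
In case (B), combine Lemmas \ref{horse} and \ref{rigid} with Proposition \ref{geom}, taking $\psi_0=\id$.

In case (A), take an accessible horseshoe. If $U=\C$, put $\psi_0=\id$. Otherwise choose a non-exceptional point of $X$ that is not a critical value of any iterate. An inverse branch maps a neighbourhood of it into $U$, and precomposing with a suitable $\psi_u$ gives $\psi_0$. By Lemma \ref{rigid}, it remains to verify the hypothesis of Proposition \ref{finite} at $y=\sigma(\psi_0(x_\omega))$.

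Fix $z\in W$ and put $w_n=\sigma(\psi_0(\psi_{\omega|n}(z)))$. Then $|w_n-y|=O(\theta^n)$ by \eqref{dist}. All these points lie in the Fatou component $V$ containing $\sigma(\psi_0(W))$, and in the hyperbolic metrics
$$d_V(w_n,w_{n+1})\le\max_id_W(z,\psi_i(z)).$$
By (F3), some $g^j$ maps $V$ into a component $V_0$ containing an attracting periodic point $p$, say of period $q$. Thus $d_{V_0}(g^j(w_n),p)=O(n)$.

Let $K$ be the closed hyperbolic disc of radius $1$ about $p$. By the Schwarz lemma, $g^q$ reduces the distance to $p$ by at least some $\kappa>0$ on $\partial K$, and hence at every point of $V_0\setminus K$. So $w_n$ enters $K$ within $O(n)$ steps.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first make the symmetry intertwine two inverse branches, and then continue this relation analytically.

\begin{lem}\label{loop}
Let $\sigma$ be a local symmetry from $J(f)$ to $J(g)$ on the disc $D$ of a horseshoe, and suppose $y=\sigma(x_\omega)$ is radial. There are strictly increasing sequences $n_k,m_k$ and a local symmetry $\gamma:D\to\C$ from $J(f)$ to $J(g)$ with
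$$g^{m_k}\circ\sigma\circ\psi_{\omega|n_k}=\gamma\quad\text{for all }k.$$
\end{lem}
\begin{proof}
Take $s$ and times $m_k$ as in the definition of a radial point. Let $\Delta_k$ be the pullback to $y$ of $\D(g^{m_k}(y),s/2)$. It contains a disc about $y$ of radius comparable to $\diam\Delta_k$. No subsequence of the iterates is normal near $y$, so $\diam\Delta_k\to0$.

Let $n_k$ be the least $n\ge1$ with $\sigma(\psi_{\omega|n}(D))\subset\Delta_k$. By minimality and \eqref{dist}, these two sets have comparable diameters. Thus the maps $g^{m_k}\circ\sigma\circ\psi_{\omega|n_k}$ are univalent and uniformly bounded, with derivatives of modulus comparable to $1$ on $X$. Corollary \ref{fin} gives the required subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{both}, we may apply Lemma \ref{loop} to $\sigma\circ\psi_0$ and a word $\omega$ that is not eventually periodic. Write $\omega|n_{k+1}=(\omega|n_k)u_k$. Then
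$$g^{m_{k+1}-m_k}\circ\gamma\circ\psi_{u_k}=\gamma.$$
If the words $u_k$ all commuted, they would be powers of one word, and $\omega$ would be eventually periodic. So $uv\ne vu$ for two of them. Then $\psi=\psi_{uv}$ and $\tilde\psi=\psi_{vu}$ are distinct branches of the same $f^{-n}$, and for one and the same $m\ge1$,
\begin{equation}\label{two}
g^m\circ\gamma\circ\psi=\gamma=g^m\circ\gamma\circ\tilde\psi.
\end{equation}

{\em Construction of $h$.} Let $L:\C\to\widehat\C$ be a Poincar\'e function of $f^n$ at the fixed point of $\psi$, with multiplier $\lambda$. The germ of $L^{-1}$ at this point extends to the Koenigs function $\kappa:D\to\C$ of $\psi$, and $L\circ\kappa=\id$. By \eqref{two}, the germ $M=\gamma\circ L$ at $0$ satisfies $M(\lambda z)=g^m(M(z))$. So $M$ extends to an entire function, and $M\circ\kappa=\gamma$. The sets $L^{-1}(J(f))$ and $M^{-1}(J(g))$ agree near $0$ and are invariant under $\lambda^{\pm1}$, so they are equal.

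Let $\ell(z)$ be the irreducible curve germ in $\widehat\C\times\C$ traced by $(L,M)$ near $z$. The Puiseux parametrizations make $Y=\ell(\C)$ a Riemann surface, and $\ell:\C\to Y$ is a holomorphic surjection. Let $A,B$ be the coordinates of the base point of a germ, so that $A\circ\ell=L$ and $B\circ\ell=M$. The surface $Y$ is not hyperbolic, since it is the image of $\C$. It is not compact, since $B:Y\to\C$ is non-constant. Hence we may identify $Y$ with $\C$ or $\C^*$.

The germ $\ell(\lambda z)$ is the image of $\ell(z)$ under $f^n\times g^m$. So $h(\ell(z))=\ell(\lambda z)$ defines a holomorphic map $h:Y\to Y$, and \eqref{semi} holds on $Y$. For $z\in D$, the point $\ell(\kappa(z))$ is the germ of the graph of $\gamma$ over $z$. By \eqref{two}, $h$ sends the germs over $\psi(z)$ and $\tilde\psi(z)$ to this same point. Thus $h$ is not injective. Also $\ell\circ\kappa$ is a branch of $A^{-1}$ on $D$, and $\gamma=B\circ A^{-1}$. By the definition of $\gamma$, this gives the formula for $\sigma$.

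{\em The map $h$ is transcendental.} Otherwise it is a polynomial of degree at least two on $\C$, or a map $cz^d$ with $|d|\ge2$ on $\C^*$. Each puncture of $Y$ is then a superattracting fixed point of $h^2$. The set $E=B^{-1}(J(g))$ is completely invariant under $h$. It accumulates at a puncture, because $J(g)$ is unbounded and $M$ omits at most one value.

In a B\"ottcher coordinate at this puncture there are non-trivial rotations $R_j\to\id$ with $h^{2j}\circ R_j=h^{2j}$. They preserve $E$. Conjugating them by $B$, near a point of $E$ where $B'\ne0$, contradicts Theorem \ref{disc}.

If $Y=\C^*$, it follows that $h(z)=z^de^{\varphi(z)}$ with $\varphi$ non-constant. We replace $h,A,B$ by $dw+\varphi(e^w)$, $A\circ\exp$ and $B\circ\exp$, and lift $\ell\circ\kappa$ through the exponential. In either case $h$ is now transcendental entire.

{\em The map $f$ is transcendental.} Suppose $f$ is rational. If $A$ is rational, then $f^n\circ A$ is rational while $A\circ h$ is not. If $A$ is transcendental, then
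$$T(r,A\circ h)=(\deg f)^nT(r,A)+O(1),$$
contrary to (F5). So $f$ is transcendental entire, and then $L$ and $A$ are entire as well.
\end{proof}

\section{Proof of Theorems \ref{same} and \ref{exp}}

\begin{proof}[Proof of Theorem \ref{same}]
Apply Corollary \ref{both} and Lemma \ref{loop} with $\sigma=\psi_0=\id$ and $\omega$ periodic. Choose $k<l$ with $m_k\ge1$ such that $n_l-n_k$ is a multiple of the period. Then $\omega|n_l=u(\omega|n_k)$ for a non-empty word $u$. Hence $g^{m_l}\circ\psi_u=g^{m_k}$ on $\psi_{\omega|n_k}(D)$. As $\psi_u$ is a branch of some $f^{-b}$, we get $g^{m_l}=g^{m_k}\circ f^b$ on an open set, and therefore everywhere.

Conversely, \eqref{levin} implies $f^b(F(g))\subset F(g)$, so $F(g)\subset F(f)$ by Montel's theorem. By induction, $g^a\circ f^{bk}=g^{a+ck}$ for all $k$. Near a point of $F(f)$, some subsequence of $f^{bk}$ has a finite limit, by (F3). A subsequence of the iterates of $g$ then converges there, so the point lies in $F(g)$.
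\end{proof}

For exponential maps the equations \eqref{semi} can be solved.

\begin{lem}\label{descent}
Let $f=f_c$, and suppose $A\circ h=f^n\circ A$, where $n\ge1$, $A$ is non-constant entire and $h$ is transcendental entire. Then $h$ omits a value $z_0$. If $h=z_0+e^{h_1}$, then $H(w)=h_1(z_0+e^w)$ is affinely conjugate to $f^n$.
\end{lem}
\begin{proof}
If $A$ omits $c$, write $A=f\circ A_1$ with $A_1$ entire. Then $A_1\circ h-f^n\circ A_1$ is a constant in $2\pi i\Z$. After subtracting it from $A_1$, we have another solution of the same equation.

This step cannot be repeated indefinitely. Otherwise $A=f^{nj}\circ A_{nj}=A_{nj}\circ h^j$ for all $j$. Given a non-exceptional periodic point $z$ of $h$, of period $q$, the function $A$ would be constant on the increasing union $\bigcup_jh^{-qj}(z)$. This set accumulates on $J(h)$, so $A$ would be constant.

We may therefore assume that $A$ takes the value $c$. Since $A\circ h$ omits $c$, Picard's theorem shows that $A^{-1}(c)$ is a single point $z_0$, the omitted value of $h$. Write $A(z)=c+(z-z_0)^ke^{\varphi(z)}$ with $k\ge1$, and put
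$$\pi_0(w)=z_0+e^w,\qquad\tilde A(w)=kw+\varphi(\pi_0(w)).$$
Then $\pi_0\circ H=h\circ\pi_0$ and $f\circ\tilde A=A\circ\pi_0$. As before, after changing $\tilde A$ by a constant in $2\pi i\Z$, we get $\tilde A\circ H=f^n\circ\tilde A$.

Hence $\tilde A$ takes the value $c$ at no more than one point. As $\tilde A(w+2\pi i)=\tilde A(w)+2\pi ik$, the same is true of $c+2\pi ik$. By Picard's theorem $\tilde A$ is a polynomial. The periodic function $\varphi\circ\pi_0$ is then constant, and $\tilde A$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Write $f=f_{c_1}$ and $g=f_{c_2}$. If $c_1-c_2\in2\pi i\Z$, then $g\circ f=g^2$, and the Julia sets agree by Theorem \ref{same}.

Now suppose a local symmetry exists. The only singular value of $g$ lies in the basin of the given cycle, so (B) holds. Theorem \ref{main} and Lemma \ref{descent} show that $f^n$ and $g^m$ are conjugate to the same $H$. Thus $\phi\circ f^n=g^m\circ\phi$ for an affine map $\phi$, and comparing omitted values gives $\phi(c_1)=c_2$.

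The group of periods of $f^n$ is $2\pi i\Z$. Indeed, if $t$ is a period and $n\ge2$, then $f^{n-1}(z+t)-f^{n-1}(z)$ is constant. This constant is zero because $f^{n-1}$ omits exactly one value, and we conclude by induction. The same holds for $g^m$, so $\phi'=\pm1$. Both $f^n$ and $g^m$ are bounded on every left half-plane, so $\phi'=-1$ would make $f^n$ bounded. Hence $\phi(z)=z+c_2-c_1$.

The conjugacy now says that $f^{n-1}-g^{m-1}\circ\phi$ is a constant in $2\pi i\Z$. If one of $n,m$ equals $1$, so does the other, and the constant is $c_1-c_2$. If $n,m\ge2$, comparing omitted values shows that it is again $c_1-c_2$.
\end{proof}

\end{document}
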